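\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Divergent Finite-Valued Cocycles:\\ Multicones and Uniform Hyperbolicity without Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite families of $\SL(2,\R)$ matrices whose products tend to infinity, with no assumption on the rate.
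Such a family is uniformly hyperbolic unless it has a parabolic product, and the least norm of a product of length $n$ is of order $\sqrt n$, of order $n$, or exponential.
In any dimension, an irreducible family of real matrices whose first singular value gap diverges preserves a finite system of convex cones.
The results hold over every transitive subshift of finite type.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $f$ be a homeomorphism of a compact metric space $X$, and let $A:X\to\SL(2,\R)$ be continuous.
The products $A^n(x)=A(f^{n-1}x)\cdots A(x)$ form a \emph{linear cocycle}.
It is \emph{uniformly hyperbolic} if there are two continuous invariant line fields, one exponentially contracted in the future and the other in the past.
This property can be read from the numbers
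$$
m_n=\min_{x\in X}\|A^n(x)\| .
$$
Indeed, Yoccoz \cite{Yoccoz} showed that it holds iff $m_n\ge c\lambda^n$ for some $c>0$ and $\lambda>1$.
Bochi and Gourmelon \cite{BG} gave the corresponding criterion for dominated splittings in any dimension.

We are concerned with \emph{finite-valued} cocycles.
The base is a transitive subshift of finite type $\Sigma\subset N^\Z$, with shift map $\sigma$, and $A(x)=A_{x_0}$ for some $N$-tuple $(A_1,\dots,A_N)$.
The uniformly hyperbolic tuples form an open set $\cH\subset\SL(2,\R)^N$.
Avila, Bochi and Yoccoz \cite{ABY} characterized them by the existence of strictly invariant finite unions of intervals, called multicones.
They also showed that on the boundary of a component of $\cH$ there is always a parabolic product, a product equal to $\pm\id$, or a heteroclinic connection.
For the full shift on two symbols they described the whole parameter space.

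With more symbols, the complement of $\cH$ is much less understood.
Jacques and Short \cite{JS} and Christodoulou \cite{Chr} studied the tuples whose products stay away from $\pm\id$.
These can be wild.
An example of Christodoulou, discussed in \cite{CJ}, has only hyperbolic products, lies on the boundary of $\cH$ but not on the boundary of any component, and has no invariant multicone, even in the non-strict sense.

For groups there is a classical result of a different kind.
A finitely generated Fuchsian group is geometrically finite.
In particular, if it has no parabolic elements then mere discreteness forces exponential growth.
The usual proofs take place on the quotient surface.
A tuple with $m_n\to\infty$ may generate a dense subgroup of $\SL(2,\R)$, and then there is no such surface.
Our main result is that the conclusion holds nevertheless.

\begin{ithm}[\ref{t.criterion}]
An $N$-tuple in $\SL(2,\R)$ is uniformly hyperbolic iff $m_n\to\infty$ and no periodic product is parabolic.
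\end{ithm}

Here a \emph{periodic product} is a matrix $A^k(x)$ with $\sigma^kx=x$, $k\ge1$, and \emph{parabolic} means of trace $\pm2$ and different from $\pm\id$.

\medskip

We now describe the sections in turn.

Section~\ref{s.multicones} deals with real matrices of any size.
Call a tuple \emph{divergent} if the ratio between the first two singular values of $A^n(x)$ tends to infinity, uniformly in $x$.
For discrete groups this is the regularity condition of Kapovich, Leeb and Porti \cite{KLP}.
In $\SL(2,\R)$ it means $m_n\to\infty$.
The multicone theorems of \cite{ABY,BG,BPS} assume that the ratio grows exponentially.
We show that a finite multicone exists without any rate; what is lost is only the strictness of its invariance.

\begin{ithm}[\ref{t.cones}]
Let $(A_1,\dots,A_N)\in\GL(d,\R)^N$ be irreducible and divergent.
Then there are proper convex cones $C(x)\subset\R^d$, depending on finitely many coordinates of $x\in\Sigma$, such that $A(x)C(x)\subset\pm C(\sigma x)$.
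\end{ithm}

Section~\ref{s.sl2} returns to $\SL(2,\R)$.
There the cones reduce the cocycle to one with non-negative entries, whose growth we can determine.

\begin{ithm}[\ref{t.rates}]
For every $N$-tuple in $\SL(2,\R)$, exactly one of the following holds:
\begin{itemize}
\item $m_n$ grows exponentially;
\item $m_n\asymp n$;
\item $m_n\asymp\sqrt n$;
\item $\liminf m_n<\infty$.
\end{itemize}
In the two middle cases there are parabolic periodic products, and their fixed directions form a finite set.
\end{ithm}

We write $a_n\asymp b_n$ when $a_n/b_n$ stays between two positive constants.
For the growth of the \emph{largest} product of length $n$, which is a different problem, see \cite{MV,VM}.

The method needs only a fixed lower bound on the norms of long products.
As a result, the alternative that \cite[Theorem~4.1]{ABY} gives on boundaries of components extends to all irreducible tuples outside $\cH$, once the identity products are replaced by products of small norm.

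\begin{ithm}[\ref{t.complement}]
An irreducible tuple outside $\cH$ has a parabolic periodic product, or a heteroclinic connection, or arbitrarily long admissible products of norm less than $10\max_\alpha\|A_\alpha\|^2$.
\end{ithm}

Section~\ref{s.examples} shows that all four rates occur.
It also shows that the first theorem fails for $\SL(2,\C)$, for $3\times3$ real matrices, and for H\"older cocycles.

\medskip

Several ingredients of Section~\ref{s.multicones} come from earlier work.
Invariant directions are obtained as limits of singular directions, as in \cite{Yoccoz,BG}.
The passage from a pairing of constant sign between two limit sets to an invariant convex cone goes back to Benoist \cite{Benoist}.
For Anosov representations the sign is controlled by transversality and connectedness of the limit set; see \cite{Zimmer}.
Neither is available here.
We use instead the principle that the sign of an eigenvector can change around a loop only if the loop encloses a degeneracy \cite{HLH}, and we apply it to the two-parameter family of all subwords of a sequence.

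These results fall short of a complete description of the complement of $\cH$.
They settle the case $m_n\to\infty$, but they do not classify the tuples with arbitrarily long products of small norm.
Section~\ref{s.questions} lists some questions that remain.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multicones}\label{s.multicones}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $\alpha\to\beta$ for the allowed transitions of $\Sigma$.
Transitivity means that they form a strongly connected graph.
For $r\ge1$, let $\cG_r$ be the graph whose vertices are the admissible words of length $r$.
It has an edge $a\xrightarrow{\beta}a'$ whenever $a\beta$ is admissible and $a'$ consists of the last $r$ letters of $a\beta$.
This graph is also strongly connected.

Fix $d\ge2$ and $(A_1,\dots,A_N)\in\GL(d,\R)^N$.
For an admissible word $w=\alpha_1\dots\alpha_n$, let $A_w=A_{\alpha_n}\cdots A_{\alpha_1}$.
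If $B$ has singular values $\mu_1\ge\mu_2\ge\cdots$, let $\gamma(B)=\mu_2/\mu_1$.
So the tuple is divergent iff $\gamma(A_w)\to0$ as $|w|\to\infty$.
Put
$$
M=\max_\alpha\|A_\alpha\|\,\|A_\alpha^{-1}\|,\qquad \eta=\frac1{100M^2}.
$$

The tuple is \emph{reducible} if there are subspaces $0\ne V_\alpha\ne\R^d$ such that $A_\beta V_\alpha=V_\beta$ whenever $\alpha\to\beta$.
For the full shift this is the usual notion.
A closed convex cone is \emph{proper} if it has non-empty interior and contains no line.

\begin{thm}\label{t.cones}
Let $(A_1,\dots,A_N)$ be irreducible, and let $r\ge1$. Assume that:
\begin{enumerate}
\item $\gamma(A_w)\le\eta$ for every admissible word with $|w|\ge r$;
\item $\gamma(P^n)\to0$ for some periodic product $P$.
\end{enumerate}
Then there are proper convex cones $C_a\subset\R^d$, one for each vertex of $\cG_r$, and signs $\eps(a,\beta)=\pm1$, such that
$$
a\xrightarrow{\beta}a'\quad\text{implies}\quad A_\beta C_a\subset\eps(a,\beta)\,C_{a'}.
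$$
In particular, this holds for some $r$ if the tuple is irreducible and divergent.
\end{thm}

\begin{corol}
Under the same assumptions:
\begin{enumerate}
\item The cocycle is a uniform limit of cocycles that depend on $r+1$ coordinates and have a dominated splitting of index $1$.
\item If $\Sigma$ is the full shift, there is a non-empty finite union of open convex subsets of $\mathbb{P}^{d-1}$ that misses a hyperplane and is mapped into itself by every $A_\alpha$.
\end{enumerate}
\end{corol}

\begin{rem}
The gap between the $k$-th and $(k+1)$-th singular values is treated by applying the theorem to $(\Lambda^kA_\alpha)$, provided that tuple is irreducible.
Representations of free groups are covered by taking for $\Sigma$ the subshift of reduced words.
\end{rem}

The assumptions of the theorem are in force for the rest of this section.

\subsection{Singular Pairs}

Suppose $\gamma(B)<1$.
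A \emph{singular pair} of $B$ is a pair $(u,s)$ of unit vectors such that $Bs=\|B\|u$, and hence $B^{T}u=\|B\|s$.
There are exactly two, $(u,s)$ and $(-u,-s)$, and
\begin{equation}\label{e.rankone}
\left\|\frac{B}{\|B\|}-us^{T}\right\|=\gamma(B).
\end{equation}

\begin{lemma}\label{l.perturb}
Let $u$, $s$ be unit vectors, and let $\|B-us^T\|\le\delta\le\frac1{10}$.
Then $\gamma(B)<1$, and $B$ has a singular pair $(u',s')$ with $\|u'-u\|\le4\delta$ and $\|s'-s\|\le4\delta$.
\end{lemma}

\begin{proof}
Write $B=us^T+E$ and $\mu=\|B\|$.
Then $|\mu-1|\le\delta$, while the second singular value is at most $\delta$.
Take the singular pair with $\langle s,s'\rangle\ge0$.
From $\mu u'=\langle s,s'\rangle u+Es'$ we get $\langle s,s'\rangle\ge1-2\delta$, and so
$$
\|u'-u\|\le|1-\mu|+(1-\langle s,s'\rangle)+\delta\le4\delta .
$$
In particular $\langle u,u'\rangle\ge0$, and the same argument applies to $B^T$.
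\end{proof}

For an invertible matrix $A$ and a unit vector $u$, write $A\cdot u=Au/\|Au\|$.

\begin{lemma}\label{l.continue}
Let $(u,s)$ be a singular pair of $B$, where $\gamma(B)\le\eta$, and let $A$ be one of the $A_\alpha$.
Then $AB$ has a singular pair within $4M\gamma(B)$ of $(A\cdot u,\,s)$, and $BA$ has a singular pair within $4M\gamma(B)$ of $(u,\,A^T\cdot s)$.
\end{lemma}

The distances are taken in each of the two entries.
We call these pairs the \emph{continuations} of $(u,s)$ to $AB$ and to $BA$.
They are unique, since $4M\eta\le\frac1{25}$.

\begin{proof}
We have $\|A\|\le M\|Au\|$.
By \eqref{e.rankone}, the matrix $AB/(\|Au\|\,\|B\|)$ is therefore within $M\gamma(B)$ of $(A\cdot u)s^T$.
Apply Lemma~\ref{l.perturb}.
The second statement follows by transposition.
\end{proof}

\begin{lemma}\label{l.flat}
Let $A$, $A'$ be among the $A_\alpha$, and suppose that $\gamma(B)$, $\gamma(AB)$, $\gamma(BA')$ are at most $\eta$.
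Continuing a singular pair of $B$ to $ABA'$ gives the same result whether one passes through $AB$ or through $BA'$.
\end{lemma}

\begin{proof}
Let $(u,s)$ be the pair.
Passing through $AB$, we end with a pair whose first entry is within $8M\eta$ of $A\cdot u$.

Passing through $BA'$, we first obtain a vector $u'$ with $\|u'-u\|\le4M\eta$, and then a vector within $4M\eta$ of $A\cdot u'$.
Moreover,
$$
\|A\cdot u'-A\cdot u\|\le\frac{2\|A(u'-u)\|}{\|Au\|}\le8M^2\eta .
$$
So the two final vectors are at distance at most $20M^2\eta=\frac15$.
They are equal up to sign, hence equal.
\end{proof}

\subsection{Limit Vectors}

For $x\in\Sigma$ and $i<j$, let $A_{i,j}(x)=A_{x_{j-1}}\cdots A_{x_i}$.
We regard it as attached to the interval $[i,j)$, and we only use intervals of length at least $r$.
If $I\subset J$ are two such intervals, a singular pair at $I$ can be continued to $J$ by adding one letter at a time.
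By assumption (i) and Lemma~\ref{l.flat}, the order in which the letters are added does not matter.

Choose once and for all a singular pair of $A_a$, for each vertex $a$ of $\cG_r$.
Let $a(x)=x_{-r}\dots x_{-1}$.
Our choice gives a singular pair at $[-r,0)$.
It determines a singular pair
$$
\big(u_{i,j}(x),\,s_{i,j}(x)\big)\quad\text{of }A_{i,j}(x),\qquad j-i\ge r,
$$
by the rule that the two pairs have the same continuation to one, hence any, interval containing both $[-r,0)$ and $[i,j)$.
In the resulting family, the pair at a larger interval is always the continuation of the pair at a smaller one.
Omitting $x$, and writing $\gamma_{i,j}=\gamma(A_{i,j})$, Lemma~\ref{l.continue} gives
\begin{align}
\|u_{i-1,j}-u_{i,j}\|&\le4M\gamma_{i,j}, &
\|s_{i,j+1}-s_{i,j}\|&\le4M\gamma_{i,j}, \label{e.step}\\
\|u_{i,j+1}-A_{x_j}\cdot u_{i,j}\|&\le4M\gamma_{i,j}, &
\|s_{i-1,j}-A_{x_{i-1}}^T\cdot s_{i,j}\|&\le4M\gamma_{i,j}. \label{e.push}
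\end{align}
Notice also that adding a letter changes $\gamma_{i,j}$ by a factor between $M^{-1}$ and $M$.

Call $x$ \emph{past-regular} if $\gamma_{i,0}\to0$ and $u_{i,0}$ converges as $i\to-\infty$, and denote the limit by $u(x)$.
Call $x$ \emph{future-regular} if $\gamma_{0,j}\to0$ and $s_{0,j}$ converges as $j\to+\infty$, and denote the limit by $s(x)$.
(The stable hyperplane, when there is one, is $s(x)^\perp$.)
The following properties are immediate from the construction.
\begin{itemize}
\item Past-regularity and the vector $u(x)$ depend only on $(x_n)_{n<0}$.
\item Future-regularity and the line $\R s(x)$ depend only on $(x_n)_{n\ge0}$. The vector $s(x)$ depends only on $(x_n)_{n\ge-r}$.
\end{itemize}

The family of pairs of $\sigma x$ is the shifted family of $x$, up to a global sign.
That sign is found by comparing two pairs at $[-r,1)$.
So it depends only on $a(x)$ and $x_0$, and we call it $\eps(a(x),x_0)$.
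It now follows from \eqref{e.push} that both kinds of regularity are invariant under $\sigma^{\pm1}$, and that
\begin{equation}\label{e.equivariance}
A_{x_0}\cdot u(x)=\eps(a(x),x_0)\,u(\sigma x),\qquad
A_{x_0}^T\cdot s(\sigma x)=\pm s(x).
\end{equation}

We do not claim that every point is regular. A few will be enough.

\begin{lemma}\label{l.exist}
For every vertex $a$ of $\cG_r$ there is a point $x$ with $a(x)=a$ that is both past-regular and future-regular.
\end{lemma}

\begin{proof}
Let $P=A^k(y)$ be the periodic product in assumption (ii), with spectral radius $\rho$.
The Jordan form gives
$$
P^n=\rho^nn^m\Big(\sum_\zeta\zeta^nN_\zeta+o(1)\Big).
$$
Here $m\ge0$, $\zeta$ runs over a finite non-empty subset of the unit circle, and the non-zero matrices $N_\zeta$ act in distinct generalized eigenspaces of $P$.
Every limit point of the sum therefore has rank $\sum_\zeta\operatorname{rank}N_\zeta$.
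Since $\gamma(P^n)\to0$, there is only one $\zeta$, and $N_\zeta$ has rank one.
So the lines $\R u_{-kn,0}(y)$ and $\R s_{0,kn}(y)$ converge.

By \eqref{e.step}, the increments of the sequences $u_{i,0}(y)$ and $s_{0,j}(y)$ tend to zero.
Hence these sequences converge, and $y$ is regular in both senses.
By transitivity, there is $x$ with $a(x)=a$ that follows the orbit of $y$ in the far past and in the far future.
\end{proof}

The next lemma is the main point of the proof.
The sign of $u(x)$ was chosen without looking at the future, and the sign of $s(x)$ by looking at only $r$ letters of the past.
The two choices are nevertheless compatible.

\begin{lemma}\label{l.sign}
If $x$ is past-regular and future-regular, then $\langle u(x),s(x)\rangle\ge0$.
\end{lemma}

\begin{proof}
Suppose $\langle u(x),s(x)\rangle=-\delta<0$.
Since $A_{i,j}=A_{0,j}A_{i,0}$, formula \eqref{e.rankone} gives
$$
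\frac{A_{i,j}}{\delta\,\|A_{0,j}\|\,\|A_{i,0}\|}=u_{0,j}\,(-s_{i,0})^T+o(1)
\qquad\text{as }\min(-i,j)\to\infty .
$$
By Lemma~\ref{l.perturb}, there are $n_0\ge r$ and signs $\theta_{i,j}$, for $-i,\,j\ge n_0$, such that
\begin{equation}\label{e.theta}
\|u_{i,j}-\theta_{i,j}\,u_{0,j}\|\le\tfrac14,\qquad
\|s_{i,j}+\theta_{i,j}\,s_{i,0}\|\le\tfrac14 .
\end{equation}
The bounds in \eqref{e.step} are at most $\frac1{25}$.
So the first inequality in \eqref{e.theta} forces $\theta_{i-1,j}=\theta_{i,j}$, and the second forces $\theta_{i,j+1}=\theta_{i,j}$.
Thus $\theta_{i,j}$ is a constant $\theta$.

Take $i=-n_0$ and let $j\to+\infty$. By \eqref{e.step},
$$
\|u_{i,j}-u_{0,j}\|\le4M\sum_{k=i+1}^{0}\gamma_{k,j}\longrightarrow0,
$$
so $\theta=+1$.
Now take $j=n_0$ and let $i\to-\infty$.
In the same way $\|s_{i,j}-s_{i,0}\|\to0$, so $\theta=-1$.
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t.cones}}

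Let $C_a$ be the closed convex cone generated by the vectors $u(x)$, where $x$ is past-regular and $a(x)=a$.
Let $D_a$ be the set of vectors $s(y)$, where $y$ is future-regular and $a(y)=a$.
By Lemma~\ref{l.exist}, both contain unit vectors.

Let $a\xrightarrow{\beta}a'$.
Since $u(x)$ depends only on the past, each generator of $C_a$ comes from a point with $x_0=\beta$.
So \eqref{e.equivariance} gives $A_\beta C_a\subset\eps(a,\beta)C_{a'}$.

Given $x$ and $y$ as above, let $z\in\Sigma$ have the past of $x$ and the future of $y$.
Then $u(z)=u(x)$ and $s(z)=s(y)$.
By Lemma~\ref{l.sign},
\begin{equation}\label{e.dual}
\langle u,s\rangle\ge0\qquad\text{for all }u\in C_a,\ s\in D_a .
\end{equation}

It remains to see that the cones are proper.
Consider any subspaces $V_a$ such that $A_\beta V_a\subset V_{a'}$ along all edges.
Since $\cG_r$ is strongly connected, they have the same dimension and the inclusions are equalities.
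If $a$ and $\tilde a$ end with the same letter, they can be followed by a common word $b$ of length $r$, and then $A_bV_a=V_b=A_bV_{\tilde a}$.
So $V_a$ depends only on the last letter of $a$.
By irreducibility, the $V_a$ are all $0$ or all $\R^d$.

Applied to the linear spans of the $C_a$, this shows that the cones have interior points.
It also applies to the spaces $D_a^\perp$, by the second formula in \eqref{e.equivariance}, and shows that $D_a^\perp=0$.
By \eqref{e.dual}, a line contained in $C_a$ would lie in $D_a^\perp$.
So there is none. \qed

\begin{proof}[Proof of the corollary]
Choose $v_a$ in the interior of $C_a$, and $\varphi_a$ with $\langle\varphi_a,\cdot\rangle>0$ on $C_a\smallsetminus\{0\}$.
For small $t>0$, the matrix $A_\beta+t\,\eps(a,\beta)\,v_{a'}\varphi_a^T$ is invertible and sends $C_a\smallsetminus\{0\}$ into the interior of $\eps(a,\beta)C_{a'}$.
Part (i) follows from the cone criterion for domination (see \cite[\S5]{BPS}).

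For (ii), take the union of the projectivized interiors of the $C_a$.
Over the full shift, a given regular future $y$ can follow every $a$.
By \eqref{e.dual}, the union misses $s(y)^\perp$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $\SL(2,\R)$ Case}\label{s.sl2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Statements}

Now let $(A_1,\dots,A_N)\in\SL(2,\R)^N$, and recall that $m_n$ is the least norm of an admissible product of length $n$.
For a hyperbolic matrix $P$, let $u_P$ and $s_P$ be its unstable and stable directions.
For a parabolic matrix, both symbols denote the fixed direction.

A \emph{connection} is a triple of words $p$, $z$, $q$, with $z$ possibly empty, such that $p^kzq^l$ is admissible for all $k,l\ge1$, each of $A_p$ and $A_q$ is hyperbolic or parabolic, and
$$
A_z(u_{A_p})=s_{A_q}.
$$
As in \cite{ABY}, it is \emph{heteroclinic} if $A_p$ and $A_q$ are both hyperbolic.
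We call it \emph{mixed} if exactly one of them is.

\begin{thm}[Criterion for uniform hyperbolicity]\label{t.criterion}
The tuple is uniformly hyperbolic iff $m_n\to\infty$ and no periodic product is parabolic.
\end{thm}

\begin{thm}[Rates of growth]\label{t.rates}
Suppose $m_n\to\infty$.
\begin{enumerate}
\item If no periodic product is parabolic, then $m_n\ge c\lambda^n$ for some $c>0$, $\lambda>1$.
\item If some periodic product is parabolic and there is no mixed connection, then $m_n\asymp n$.
\item If there is a mixed connection, then $m_n\asymp\sqrt n$.
\end{enumerate}
Moreover, the fixed directions of the parabolic periodic products form a finite set.
\end{thm}

\begin{thm}[Complement of $\cH$]\label{t.complement}
Suppose the tuple is irreducible and not uniformly hyperbolic.
Then at least one of the following holds:
\begin{enumerate}
\item some periodic product is parabolic;
\item there is a heteroclinic connection;
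\item $\|A_w\|<10\max_\alpha\|A_\alpha\|^2$ for infinitely many admissible words $w$.
\end{enumerate}
\end{thm}

\begin{rem}
Over the full shift, $m_n\to\infty$ holds if the tuple freely generates a semigroup without accumulation points in $\SL(2,\R)$.
It also holds if $\sum_w\|A_w\|^{-t}<\infty$ for some $t$, that is, if the critical exponent studied in \cite{CJ} is finite.
In both cases, therefore, parabolic products are the only obstruction to uniform hyperbolicity.
\end{rem}

\subsection{Plan of Proof}

We begin with the upper bounds, which are elementary.

\begin{lemma}\label{l.upper}
A parabolic periodic product implies $m_n=O(n)$.
A mixed connection implies $m_n=O(\sqrt n)$.
A heteroclinic connection implies $\liminf m_n<\infty$.
\end{lemma}

\begin{proof}
If $P$ is parabolic, then $P^k=\pm(\id+kE)$, where the kernel and the image of $E$ both equal $u_P$.
This gives the first statement.

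Let $P$ be parabolic and let $H$ be hyperbolic with spectral radius $\lambda$.
If $Z(u_P)=s_H$, then $\|H^lZE\|=O(\lambda^{-l})$, and so
$$
\|H^lZP^k\|=O(\lambda^l+k\lambda^{-l}).
$$
If $Z(u_H)=s_P$, then $\|EZH^l\|=O(\lambda^{-l})$, and the same bound holds for $P^kZH^l$.
Given a large $n$, choose $l$ with $\lambda^{2l}\asymp n$.
Then choose $k\le n$ so that the word has length $n-O(1)$, and complete it with a bounded number of letters.
This gives the second statement.

Finally, let $H_1$, $H_2$ be hyperbolic with spectral radii $\lambda_1$, $\lambda_2$, and suppose $Z(u_{H_1})=s_{H_2}$.
In the spectral expansion of $H_2^lZH_1^k$, the term of size $\lambda_1^k\lambda_2^l$ vanishes.
So the norm is $O(\lambda_1^k\lambda_2^{-l}+\lambda_1^{-k}\lambda_2^{l})$, which is bounded for suitable $k,l\to\infty$.
\end{proof}

A \emph{non-negative model} of the tuple consists of an integer $r$ and matrices $R_a$, one for each vertex of $\cG_r$ and all with the same non-zero determinant, such that for every edge $e\colon a\xrightarrow{\beta}a'$ one of the two matrices
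$$
B_e=\pm R_{a'}^{-1}A_\beta R_a\in\SL(2,\R)
$$
has non-negative entries.
The product $B_\omega$ along a path $\omega$ then has the same norm as the corresponding product of the $A_\alpha$, up to a bounded factor.
Loops correspond to periodic products.

The lower bounds come from the following two propositions.

\begin{prop}\label{p.model}
A non-negative model exists in each of the following cases:
\begin{enumerate}
\item the tuple is irreducible and $m_n\ge10\max_\alpha\|A_\alpha\|^2$ for all large $n$;
\item $m_n\to\infty$.
\end{enumerate}
\end{prop}

\begin{prop}\label{p.lower}
Suppose the tuple has a non-negative model, no periodic product equal to $\pm\id$, and no heteroclinic connection.
Then $m_n\ge c\sqrt n$ for some $c>0$.
If there is no mixed connection, then $m_n\ge cn$.
If there is no parabolic periodic product, then $m_n$ grows exponentially.
\end{prop}

The first is proved in \S\ref{ss.model}, and the second in \S\ref{ss.triangular}--\ref{ss.general}.

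\subsection{Non-Negative Models}\label{ss.model}

\begin{proof}[Proof of Proposition~\ref{p.model}]
In $\SL(2,\R)$ we have $\gamma(B)=\|B\|^{-2}$ and $M=\max_\alpha\|A_\alpha\|^2$.
So in case (i) the first assumption of Theorem~\ref{t.cones} holds for some $r$.
A periodic product cannot be elliptic or $\pm\id$, since it would have arbitrarily high powers close to $\id$.
So the second assumption holds too.
A proper convex cone in $\R^2$ is the image of the positive quadrant by some $R_a\in\SL(2,\R)$, and these matrices form a model.

We are left with a reducible tuple such that $m_n\to\infty$.
Take $r=1$, and choose bases of determinant one whose first vectors span the invariant lines.
After changes of sign,
$$
B_e=\begin{pmatrix}a_e&b_e\\0&a_e^{-1}\end{pmatrix},\qquad a_e>0.
$$
We use twice the following standard fact.
If a function $\psi$ on the edges of a finite directed graph has non-negative sum along every loop, then there is a function $\phi$ on the vertices with $\psi(e)+\phi(v)-\phi(v')\ge0$ for each edge $e$ from $v$ to $v'$.
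(Let $\phi(v)$ be the least sum of $\psi$ along a path, possibly empty, that ends at $v$.)

The sums of $\log a_e$ along loops cannot take both signs.
Otherwise the invariant lines would carry a heteroclinic connection, contradicting Lemma~\ref{l.upper}.
So, after rescaling the bases by diagonal matrices, either all $a_e\ge1$ or all $a_e\le1$.

Consider the subgraph of edges with $a_e=1$.
The product along one of its loops $p$ is unipotent, with corner entry $t_p=\sum_{e\in p}b_e$.
Suppose $t_p>0>t_q$ for two such loops, and let $z$ be a path of the full graph from the first to the second.
Then $B_q^lB_zB_p^k$ has the same diagonal $(a_z,a_z^{-1})$ as $B_z$, and its corner entry is
$$
b_z+k\,a_zt_p+l\,a_z^{-1}t_q .
$$
This is bounded for suitable $k,l\to\infty$, a contradiction.
Conjugating everything by $\operatorname{diag}(1,-1)$ if necessary, we can assume that all $t_p\ge0$.
After shearing the bases, we then have $b_e\ge0$ whenever $a_e=1$.

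Finally, conjugate everything by $\left(\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right)$.
This replaces $b_e$ by $b_e+\tau(a_e-a_e^{-1})$.
The non-zero numbers $a_e-a_e^{-1}$ have a common sign, so a suitable $\tau$ makes all entries non-negative.
\end{proof}

\subsection{Triangular Paths}\label{ss.triangular}

Assume the hypotheses of Proposition~\ref{p.lower}, and write
$$
B_e=\begin{pmatrix}a_e&b_e\\c_e&d_e\end{pmatrix}.
$$
Since $a_ed_e=1+b_ec_e$, the diagonal entries are positive.
From now on, $c$ and $C$ without subscripts denote positive constants that depend only on the model.

An edge is \emph{upper} if $c_e=0$, \emph{lower} if $b_e=0$, and \emph{diagonal} if it is both.
A path receives one of these names if all its edges do.
It is \emph{triangular} if it is upper or lower.
Exchanging the two coordinates exchanges upper and lower, so it suffices to study upper paths.

The \emph{weight} of an upper path is the sum of $\log a_e$ along it.
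An upper loop is \emph{positive}, \emph{neutral} or \emph{negative} according to the sign of its weight.
The horizontal direction is unstable for a positive loop and stable for a negative one.
A neutral loop has a parabolic product, since that product is not $\id$.
As there is no heteroclinic connection:
\begin{equation}\label{e.order}
\text{no upper path leads from a positive loop to a negative loop.}
\end{equation}

Let $V$ be the number of vertices.
By erasing simple loops one after another, any path is decomposed into simple loops and fewer than $V$ remaining edges.
We call these \emph{the loops of the path}; each is based at a vertex of the path.
There are finitely many simple loops in the graph.
Hence there are $K,\kappa>0$ such that an upper path of length $\ell$ has weight
\begin{itemize}
\item at most $K$, if none of its loops is positive;
\item at most $K-\kappa\ell$, if all its loops are negative.
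\end{itemize}
The symmetric lower bounds hold as well.

\begin{lemma}\label{l.diagonal}
For every diagonal path there is a sign $\pm$ such that each subpath, of length $\ell$ and weight $h$, satisfies $\pm h\ge\kappa\ell-K$.
\end{lemma}

\begin{proof}
A diagonal loop is not neutral, since its product is not $\id$.
By \eqref{e.order}, a diagonal path cannot lead from a positive diagonal loop to a negative one.
Nor can it lead from a negative diagonal loop to a positive one, since the vertical direction would then carry a heteroclinic connection.
So all loops made of edges of the path have the same sign.
\end{proof}

Fix an upper path $\omega=e_1\dots e_\ell$.
Let $h_j$ be the weight of its first $j$ edges, so that $h_0=0$.

\begin{lemma}\label{l.sum}
We have $h_j\le\max(0,h_\ell)+K$ for every $j$, and
\begin{equation}\label{e.sum}
\|B_\omega\|\ge c\sum_{j=0}^{\ell}\exp(h_\ell-2h_j).
\end{equation}
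\end{lemma}

\begin{proof}
If the first inequality failed, $e_1\dots e_j$ would have a positive loop and $e_{j+1}\dots e_\ell$ a negative one.
This contradicts \eqref{e.order}.

The diagonal entries of $B_\omega$ are $\exp(\pm h_\ell)$, and its corner entry is
$$
\sum_{j=1}^{\ell}b_{e_j}\exp(h_\ell-h_j-h_{j-1}).
$$
The increments $h_j-h_{j-1}$ are bounded.
So \eqref{e.sum} holds if the sum is restricted to $J=\{0,\ell\}\cup\{j:\ b_{e_j}>0\}$.

Let $i<k$ be consecutive elements of $J$.
The path $e_{i+1}\dots e_{k-1}$ is diagonal.
By Lemma~\ref{l.diagonal} and comparison with a geometric series,
$$
\sum_{j=i}^{k-1}\exp(-2h_j)\le C\big(\exp(-2h_i)+\exp(-2h_k)\big).
$$
So the full sum is at most a constant times the restricted one.
\end{proof}

Define a function $F$ on $[0,\infty)$ by
$$
F(\ell)=\begin{cases}
\sqrt{\ell+1}&\text{if there is a mixed connection,}\\
\exp(\kappa\ell)&\text{if there is no parabolic periodic product,}\\
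\ell+1&\text{otherwise.}
\end{cases}
$$

\begin{lemma}\label{l.triangular}
Every triangular path $\omega$ of length $\ell$ satisfies $\|B_\omega\|\ge cF(\ell)$.
\end{lemma}

\begin{proof}
We may assume that $\omega$ is upper.
By the first part of Lemma~\ref{l.sum}, each term in \eqref{e.sum} is at least $\exp(-|h_\ell|-2K)$.
We also have $\|B_\omega\|\ge\exp|h_\ell|$.
Multiplying the two lower bounds, we get $\|B_\omega\|^2\ge c(\ell+1)$.

Now suppose there is no mixed connection.
Then no upper path leads from a positive loop to a neutral one, or from a neutral loop to a negative one.
Together with \eqref{e.order}, this shows that all upper loops through a given vertex have the same sign in $\{-,0,+\}$.
It also shows that this sign, where it is defined, does not decrease along $\omega$.

Cut $\omega$ at the last time it visits a negative vertex and at the first time it visits a positive one.
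(If there is no such visit, use the beginning or the end of $\omega$, respectively.)
We obtain three paths, of lengths $\ell_-$, $\ell_0$, $\ell_+$, whose loops are respectively all negative, all neutral, and all positive.
For each of the $\ell_0+1$ times $j$ of the middle path,
$$
-h_j\ge\kappa\ell_--2K,\qquad h_\ell-h_j\ge\kappa\ell_+-2K .
$$
Then \eqref{e.sum} gives
$$
\|B_\omega\|\ge c\,(\ell_0+1)\exp\big(\kappa(\ell_-+\ell_+)\big),
$$
which is at least a constant times $\ell+1$.
If there is no parabolic periodic product, the middle path has no loops.
So $\ell_0<V$, and $\|B_\omega\|\ge c\exp(\kappa\ell)$.
\end{proof}

\subsection{General Paths}\label{ss.general}

\begin{proof}[Proof of Proposition~\ref{p.lower}]
Let $\omega=e_1\dots e_n$ be any path.
Put $v_0=(1,1)$ and $v_j=B_{e_j}v_{j-1}=(\xi_j,\zeta_j)$.
Both coordinates are positive. Let
$$
Q_j=\xi_j\zeta_j,\qquad \rho_j=\xi_j/\zeta_j .
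$$
With $e=e_j$, a direct computation gives
\begin{equation}\label{e.Q}
\frac{Q_j}{Q_{j-1}}=1+2b_ec_e+a_ec_e\,\rho_{j-1}+\frac{b_ed_e}{\rho_{j-1}}\ge1 .
\end{equation}

Let $T\ge1$ bound all ratios between non-zero entries of the $B_e$.
From $\rho_j=(a_e\rho_{j-1}+b_e)/(c_e\rho_{j-1}+d_e)$ we see that:
\begin{itemize}
\item if $\rho_j>T$ then $e_j$ is upper, and if $\rho_j<1/T$ then $e_j$ is lower;
\item if $\rho_{j-1}\ge1$ then $\rho_j\ge1/(2T)$, and if $\rho_{j-1}\le1$ then $\rho_j\le2T$.
\end{itemize}
Call a time $j$ \emph{balanced} if $1/(2T)\le\rho_j\le2T$.
During a run of unbalanced times, $\rho_j$ stays on one side of this interval.
So the edges that end at those times form a triangular path.

Let $0=t_0<\dots<t_k$ be the balanced times, and put $t_{k+1}=n$.
They cut $\omega$ into pieces $\omega_1,\dots,\omega_{k+1}$ of lengths $\ell_i=t_i-t_{i-1}$, the last piece being possibly empty.
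Each piece is triangular except perhaps for its final edge.
By Lemma~\ref{l.triangular}, $\|B_{\omega_i}\|\ge cF(\ell_i)$.

A non-negative matrix $B$ satisfies $\|B(\xi,\zeta)\|\ge\min(\xi,\zeta)\,\|B\|$ for $\xi,\zeta>0$.
Since each piece starts at a balanced time, it follows that $\|v_{t_i}\|\ge cF(\ell_i)\,\|v_{t_{i-1}}\|$.
At balanced times, $\|v_j\|^2$ is comparable to $Q_j$.
Setting $g_i=Q_{t_i}/Q_{t_{i-1}}$ for $1\le i\le k$, and using \eqref{e.Q}, we obtain
\begin{equation}\label{e.gains}
g_i\ge\max\big(1,\ cF(\ell_i)^2\big),\qquad
\|B_\omega\|^2\ge c\,F(\ell_{k+1})^2\prod_{i=1}^k g_i .
\end{equation}
Fix $\ell_*$ so large that $\ell_i\ge\ell_*$ implies $g_i\ge F(\ell_i)\ge2$.

We claim that there are $R\ge1$ and $\delta>0$, independent of $\omega$, such that among any $R$ consecutive $g_i$ one is at least $1+\delta$.
This is clear if one of the $R$ pieces has length at least $\ell_*$.
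Otherwise, $|\log\rho_j|$ is bounded along these pieces by a constant independent of $R$.
Along a diagonal path, $\log\rho_j$ changes by twice the weight.
So, by Lemma~\ref{l.diagonal}, some edge of these pieces is not diagonal, provided $R$ is large.
By \eqref{e.Q}, that edge multiplies $Q$ by at least $1+\delta$, and the other edges do not decrease $Q$.
The claim follows.

Suppose $F(\ell)=(\ell+1)^\theta$, with $\theta=\frac12$ or $1$.
Some piece has length at least $n/(k+1)$.
Using \eqref{e.gains} for that piece and the claim for the others,
$$
\|B_\omega\|^2\ge c\,(1+\delta)^{k/R}\Big(\frac n{k+1}\Big)^{2\theta}.
$$
The right-hand side is at least a constant times $n^{2\theta}$, whatever $k$ is.

Suppose finally that $F(\ell)=\exp(\kappa\ell)$.
If the pieces of length at least $\ell_*$ have total length at least $n/2$, then \eqref{e.gains} gives $\|B_\omega\|^2\ge c\exp(\kappa n/2)$.
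If not, then $k+1\ge n/(2\ell_*)$, and the claim gives an exponential lower bound.
\end{proof}

\subsection{Conclusion of the Proofs}

\begin{proof}[Proof of Theorems~\ref{t.criterion} and \ref{t.rates}]
Suppose $m_n\to\infty$.
Then no periodic product is $\pm\id$, and by Lemma~\ref{l.upper} there is no heteroclinic connection.
Propositions~\ref{p.model} and \ref{p.lower} give the lower bounds of Theorem~\ref{t.rates}, and Lemma~\ref{l.upper} gives the upper bounds.

A non-negative matrix in $\SL(2,\R)$ whose off-diagonal entries are both positive has trace greater than $2$.
So a parabolic product along a loop of the model is triangular and fixes a coordinate axis.
The fixed directions of the parabolic periodic products are therefore among the images of the two axes by the finitely many $R_a$.
This proves Theorem~\ref{t.rates}.

The ``if'' part of Theorem~\ref{t.criterion} follows from Theorem~\ref{t.rates}(i) and Yoccoz's criterion (\cite{Yoccoz}, \cite[Proposition~2.1]{ABY}).
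The ``only if'' part is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.complement}]
Suppose that none of the three alternatives holds.
Since (iii) fails, no periodic product is $\pm\id$, and Proposition~\ref{p.model}(i) gives a non-negative model.
By Proposition~\ref{p.lower}, $m_n$ grows exponentially.
So the tuple is uniformly hyperbolic, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{s.examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Four Rates}

All four rates occur over the full $2$-shift. Let
$$
U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
D=\begin{pmatrix}1/2&0\\0&2\end{pmatrix}.
$$
The pair $(D,D)$ is uniformly hyperbolic, and $m_n$ is bounded for $(D,D^{-1})$.

For $(U,U^T)$, every hyperbolic product has positive entries.
Its unstable direction is interior to the positive quadrant, and its stable direction is exterior to it.
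So there is no heteroclinic or mixed connection.
By Proposition~\ref{p.lower} and Lemma~\ref{l.upper}, $m_n\asymp n$.

For $(U,D)$, the horizontal direction is invariant and is the stable direction of every hyperbolic product.
So there is no heteroclinic connection, but $u_U=s_D$ is a mixed one.
Hence $m_n\asymp\sqrt n$.

\subsection{Complex Matrices}

The boundary of Schottky space contains discrete faithful representations of a free group in $\SL(2,\C)$ that have no parabolic elements and are not convex cocompact.
This goes back to Chuckrow \cite{Chuckrow}.
Take the generators and their inverses, over the subshift of reduced words as in \cite[\S3.3]{ABY}.
Then $m_n\to\infty$ and every periodic product is loxodromic, but the growth is not exponential.
So Theorem~\ref{t.criterion} is false over $\C$.

\subsection{Dimension Three}

The analogue of Theorem~\ref{t.criterion} in higher dimension would say that a divergent tuple is dominated if every periodic product has a simple dominant eigenvalue.
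This fails for $d=3$, by a construction based on the failure of the finiteness conjecture \cite{BM,BTV}.
(For a related example, showing that non-uniform eigenvalue gaps do not imply domination, see \cite{KP}.)

By \cite{BTV}, there is $t>0$ such that no product of $U$ and $tU^T$ attains their joint spectral radius.
Divide both matrices by that radius, obtaining $B_1$ and $B_2$.
Then every product $B_w$ has spectral radius $\rho(B_w)<1$, while $\sup_w\rho(B_w)^{1/|w|}=1$.
Since the pair is irreducible, its products are bounded (see \cite{Jungers}). Put
$$
A_\alpha=\begin{pmatrix}1&\mathbf 1^T\\0&B_\alpha\end{pmatrix}\in\GL(3,\R),\qquad \mathbf 1^T=(1,1).
$$
For a word $w$ of length $n$, let $B^{(j)}$ be the product of the $B_\alpha$ over its first $j$ letters. Then
$$
A_w=\begin{pmatrix}1&\sum_{j=0}^{n-1}\mathbf 1^TB^{(j)}\\0&B^{(n)}\end{pmatrix}.
$$
Deleting the lower block leaves a matrix of rank one, so the second singular value of $A_w$ is at most $\|B^{(n)}\|$.
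The entries are non-negative and $\|B^{(n)}\|\le C\|B^{(j)}\|$, so $\|A_w\|\ge cn\|B^{(n)}\|$.
Thus $\gamma(A_w)=O(1/n)$, and the pair is divergent.

Every $A_w$ has the simple dominant eigenvalue $1$.
However, a dominated splitting of index $1$ would force $\sup_w\rho(B_w)^{1/|w|}<1$.

\subsection{H\"older Cocycles}

Let $Y$ be an infinite minimal subset of the full shift, let $g(x)=\operatorname{dist}(x,Y)$, and put
$$
A(x)=\begin{pmatrix}\exp g(x)&1\\0&\exp(-g(x))\end{pmatrix}.
$$
Every periodic product is hyperbolic.
If $h$ is the sum of $g$ along an orbit segment of length $n$, the corresponding product has one entry equal to $\exp h$ and another at least $n\exp(-h)$.
So $m_n\ge\sqrt n$.
But the growth over $Y$ is linear.
Theorem~\ref{t.criterion} therefore does not extend to H\"older cocycles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Questions}\label{s.questions}
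%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Theorem~\ref{t.criterion} produces long products of bounded norm, but it does not say that they can be nested in a single sequence, as they are for a heteroclinic connection.

\begin{question}
Let a tuple in $\SL(2,\R)^N\smallsetminus\cH$ have no parabolic periodic product.
Is there $x\in\Sigma$ such that $\|A_{-i,j}(x)\|$ stays bounded along some sequence with $i,j\to\infty$?
\end{question}

A discrete semigroup can fail to satisfy $m_n\to\infty$, because one matrix may be represented by infinitely many words.

\begin{question}
Let an irreducible tuple in $\SL(2,\R)^N$ generate a semigroup that has no accumulation points and does not contain $\id$.
Does it have a non-negative model over the full shift?
\end{question}

By a result of Avila \cite[Proposition~6]{Yoccoz}, every tuple outside $\cH$ is a limit of tuples with an elliptic periodic product.
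So in $\SL(2,\R)$ the interior of the set of divergent tuples is $\cH$.

\begin{question}
In $\GL(d,\R)^N$, is every interior point of the set of divergent tuples dominated?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABY} A.~Avila, J.~Bochi, and J.-C.~Yoccoz.
Uniformly hyperbolic finite-valued $\SL(2,\R)$-cocycles.
\emph{Comment. Math. Helv.}, 85:813--884, 2010. arXiv:0808.0133.

\bibitem{Benoist} Y.~Benoist.
Automorphismes des c\^ones convexes.
\emph{Invent. Math.}, 141:149--193, 2000.

\bibitem{BTV} V.~D.~Blondel, J.~Theys, and A.~A.~Vladimirov.
An elementary counterexample to the finiteness conjecture.
\emph{SIAM J. Matrix Anal. Appl.}, 24:963--970, 2003.

\bibitem{BG} J.~Bochi and N.~Gourmelon.
Some characterizations of domination.
\emph{Math. Z.}, 263:221--231, 2009.

\bibitem{BPS} J.~Bochi, R.~Potrie, and A.~Sambarino.
Anosov representations and dominated splittings.
\emph{J. Eur. Math. Soc.}, 21:3343--3414, 2019.

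\bibitem{BM} T.~Bousch and J.~Mairesse.
Asymptotic height optimization for topical IFS, Tetris heaps, and the finiteness conjecture.
\emph{J. Amer. Math. Soc.}, 15:77--111, 2002.

\bibitem{Chr} A.~Christodoulou.
Parameter spaces of locally constant cocycles. arXiv:2009.14511.

\bibitem{CJ} A.~Christodoulou and N.~Jurga.
The Hausdorff dimension of self-projective sets. arXiv:2007.06430.

\bibitem{Chuckrow} V.~Chuckrow.
On Schottky groups with applications to Kleinian groups.
\emph{Ann. of Math.}, 88:47--61, 1968.

\bibitem{HLH} G.~Herzberg and H.~C.~Longuet-Higgins.
Intersection of potential energy surfaces in polyatomic molecules.
\emph{Discuss. Faraday Soc.}, 35:77--82, 1963.

\bibitem{JS} M.~Jacques and I.~Short.
Semigroups of isometries of the hyperbolic plane. arXiv:1609.00576.

\bibitem{Jungers} R.~Jungers.
\emph{The Joint Spectral Radius: Theory and Applications}. Springer, 2009.

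\bibitem{KLP} M.~Kapovich, B.~Leeb, and J.~Porti.
Anosov subgroups: dynamical and geometric characterizations.
\emph{Eur. J. Math.}, 3:808--898, 2017.

\bibitem{KP} F.~Kassel and R.~Potrie.
Eigenvalue gaps for hyperbolic groups and semigroups. arXiv:2002.07015.

\bibitem{MV} I.~D.~Morris and J.~Varney.
A note on the marginal instability rates of two-dimensional linear cocycles. arXiv:2301.05152.

\bibitem{VM} J.~Varney and I.~D.~Morris.
On marginal growth rates of matrix products. arXiv:2209.00449.

\bibitem{Yoccoz} J.-C.~Yoccoz.
Some questions and remarks about $\SL(2,\R)$ cocycles.
In \emph{Modern Dynamical Systems and Applications}, pages 447--458. Cambridge Univ. Press, 2004.

\bibitem{Zimmer} A.~Zimmer.
Projective Anosov representations, convex cocompact actions, and rigidity.
\emph{J. Differential Geom.}, 119:513--586, 2021.

\end{thebibliography}

\end{document}
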